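\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\hyp}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\norm}[1]{\|#1\|}
\begin{document}
\title{The Euclidean AdS/CFT duality without infra-red cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the AdS/CFT prescriptions by boundary values and by boundary sources agree for the $\phi^4$ field on the whole hyperbolic plane. This holds at every coupling, for sources of any size and sign, and for all conformal weights $\frac12<\Delta<1$. After an ultralocal renormalization the common generating functional is reflection positive, conformally invariant and not Gaussian. For $\Delta>1$ both prescriptions become trivial.
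\end{abstract}

\section{Introduction}

In the Euclidean form of the AdS/CFT correspondence \cite{Ma} there are two recipes for the generating functional of the boundary theory. Let $(z,x)$ be half-plane coordinates on $\hyp$ and let $\phi$ be a field with action $\mathcal A$, measure $\mu$ and conformal weight $\Delta=\frac12+\nu$. The first recipe \cite{GKP,Wi} prescribes boundary values. Heuristically it reads
\begin{equation}\label{gen1}
Z_\eps(f)={\rm const}\int\delta\big(\phi|_{z=\eps}-\eps^{1-\Delta}f\big)\,e^{-\mathcal A(\phi)}\,\mathcal D\phi,
\end{equation}
where the fields live on $z\geq\eps$ and $Z_\eps(0)=1$. The second one couples a source to the rescaled field,
\begin{equation}\label{gen2}
\tilde Z_\eps(f)=\int e^{\eps^{-\Delta}\phi(\delta_\eps\otimes f)}d\mu(\phi).
\end{equation}

That the two become equivalent as $\eps\to0$ was conjectured in \cite{BDHM} and supported by perturbative arguments in \cite{DuRe,HaSt}. For the perturbative renormalization of (\ref{gen1}) see \cite{Sk,BBMS}. Gottschalk and Thaler \cite[Theorem 1]{GT} proved the duality $Z(f)=\tilde Z(2\nu f)$ non-perturbatively on $\mathbb H^{d+1}$, for $0<\nu<\frac d2$ and an interaction confined to a bounded region $\Lambda$. Such a cut-off breaks conformal invariance, and their second theorem recovers it under the hypothesis that a unique limit $\Lambda\nearrow\mathbb H^{d+1}$ exists. They later showed that this limit can only be trivial for an ultra-violet regularized $\phi^4$ interaction at large mass \cite{GT2} and for a weak exponential interaction \cite{GT3}. We know of no published non-trivial infinite volume version of their duality, see also the discussion in \cite{TV}.

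Here we obtain one for the $\phi^4_2$ field at arbitrary coupling. We remove the cut-off $\Lambda$ before letting $\eps\to0$, and we take for $\Delta$ the weight of the interacting field. For $0<\nu<\frac12$, which is the whole range of \cite[Theorem 1]{GT} at $d=1$, we show that (\ref{gen1}) and (\ref{gen2}) converge after multiplication by ultralocal factors, and that the limits satisfy
$$Z(f)=\tilde Z(cf)\qquad\mbox{for all }f\in C_0^\infty(\R)$$
with a constant $c>0$. The limit is reflection positive, conformally invariant and not Gaussian. For $\nu>\frac12$ we show that no local counterterms lead to a non-trivial limit. The marginal value $\nu=\frac12$ is left undecided, and we make no claim about other polynomials or the opposite order of limits. In \cite{GT} the delta function is implemented by splitting the covariance $G_-$. We impose it directly on the horocycle $z=\eps$, as in \cite{GKP,HaSt}.

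The main point is that correlations forget, up to a factor, how the field is probed near a boundary point, even in the presence of a finite source. We prove this by observing the field through a weak noise on a long range of scales. The observation process is Eldan's stochastic localization \cite{El}, and it is controlled by the inequality of Ding, Song and Sun \cite{DSS}. Bauerschmidt and Dagallier \cite{BaDa} used that inequality along a closely related flow to prove log-Sobolev inequalities.

Section 2 defines the model and collects the correlation inequalities. Section 3 treats the interacting propagators, and section 4 contains the proof of the duality. Reflection positivity, invariance and the question of triviality are the subject of section 5. Two estimates and the determination of the range of $\Delta$ are deferred to the appendices.

\section{$\phi^4_2$ fields on $\hyp$ and correlation inequalities}

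{\it Notation.} Points of $\hyp$ are written $X=(z,x)=(z_X,x_X)$, and $\tau=\log z$. The volume element is $dX=z^{-2}dz\,dx$ and $ds$ is hyperbolic arc length. The geodesic and the Euclidean distance are related by $2\cosh d(X,Y)=2+|X-Y|^2/(z_Xz_Y)$. Constants $K$ may change from line to line. They may depend on the parameters of the model, but not on any cut-off.

Let $G$ be the Dirichlet Green's function of the flat Laplacian in the half-plane, which is the propagator $G_+$ of \cite{GT} at mass zero. For $\lambda>0$ and $\sigma\in\R$ put
$$V_Q(\phi)=\int_Q\big(\lambda\wick{\phi^4}_G+\sigma\wick{\phi^2}_G\big)dX,\qquad d\mu_Q=\frac{e^{-V_Q}d\mu_{G_Q}}{\int e^{-V_Q}d\mu_{G_Q}}.$$
Here $Q$ is a disc or an axis-parallel rectangle with closure in $\hyp$, and $G_Q$ is its Dirichlet Green's function. A mass term, or Wick ordering with respect to a massive $G_+$, only shifts $\sigma$.

A {\it bulk source} $J$ is a finite sum of compactly supported measures having continuous densities with respect to area or to arc length on smooth curves. By the Cameron--Martin formula the Laplace transform of $\mu_Q$ is
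\begin{equation}\label{ZQ}
Z_Q(J)=e^{\frac12(J,G_QJ)}\int e^{-V_Q(\phi+G_QJ)}d\mu_{G_Q}\Big/\int e^{-V_Q}d\mu_{G_Q}.
\end{equation}
Boundary values fit into the same formula. Let $D_\eps=\{z>\eps\}$, call $\{z=\eps\}$ its {\it wall}, and let $Q$ be a rectangle standing on the wall. In every kernel, an argument on the wall means that $z\partial_z$ is applied in that argument. For $b$ Lipschitz with compact support in the lower side of $Q$ and $J=\eps^{-1}\delta_\eps\otimes b$, the function $G_QJ$ is then the harmonic extension of $b$. We set $(J,G_QJ):=-\int_Q|\nabla G_QJ|^2dz\,dx$. With this convention (\ref{ZQ}) is the quotient of the partition functions with boundary values $b$ and $0$. Bulk sources may be added to such a $J$.

Throughout, $D$ is either $\hyp$ or $D_\eps$. In the second case $Q\nearrow D$ refers to rectangles standing on the wall.

Let $m_J(X)$ and $C_J(X,Y)$ be the first two functional derivatives of $\log Z_Q$, and let $S_Q=C_0$. With $G_X=G_Q(X,\cdot)$ one has
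\begin{equation}\label{ibp}
C_J(X,Y)=G_Q(X,Y)-\langle V''(G_XG_Y)\rangle_J+\langle V'(G_X);V'(G_Y)\rangle_J,
\end{equation}
where $V'(g)=\int(4\lambda\wick{\phi^3}+2\sigma\phi)g\,dX$ and $V''(g)=\int(12\lambda\wick{\phi^2}+2\sigma)g\,dX$.

In a bounded $Q$ this is a flat $\phi^4_2$ model with half-Dirichlet conditions and smooth coefficients, so the standard finite volume theory applies \cite{GRS,Si,GlJa}. It is the limit as $a\to0$ of the ferromagnets on $Q\cap a\mathbb Z^2$ with weight
\begin{equation}\label{lattice}
\exp\Big(-\tfrac12\sum_{\langle XY\rangle}(\phi_X-\phi_Y)^2-\sum_X\big(\lambda_X\phi_X^4+\sigma_X\phi_X^2-J_X\phi_X\big)\Big),
\end{equation}
where $\phi=0$ outside $Q$, $\lambda_X=\lambda a^2/z^2$, and $\sigma_X$ depends on $X$ only through $z/a$. Uniformly in $a$, the density $e^{-V_Q}$ lies in every $L^p$, $p<\infty$, and $\norm{\wick{\phi^j}(g)}_{L^p}\leq K_Q\norm g_{4/3}$. By (\ref{ibp}), $C_J$ converges uniformly away from the diagonal. The wall is placed on a lattice line, and a wall point stands for $\eps/a$ times the field at the adjacent site. Thus boundary values are an ordinary external field, apart from a factor $\exp(-\frac12\sum b^2)$ in $Z_Q$. In lattice arguments $Q$ is fixed, $a$ is small and integrals denote Riemann sums.

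We use the following known inequalities for (\ref{lattice}), see \cite{GlJa,Si}.
\begin{itemize}
\item FKG: increasing functions are positively correlated.
\item Griffiths: for $J\geq0$, monomials have non-negative expectations and covariances. In particular the moments increase with $Q$ and decrease with $\sigma_X$.
\item Lebowitz: for $J=0$ the fourth cumulants are non-positive.
\item Ding--Song--Sun \cite[Theorem 1.1, Corollary 1.3, Remark 1.5]{DSS}: for every $J$ and every $h\geq0$,
\begin{equation}\label{dss}
m_{J+h}-m_{J-h}\leq2m_h,\qquad 0\leq C_J(X,Y)\leq S_Q(X,Y).
\end{equation}
\end{itemize}

\begin{lemma}\label{lemineq}
{\rm (a)} With $v_J=12\lambda(S_Q|J|)^2$ we have
$$S_Q(X,Y)-C_J(X,Y)\leq\int S_Q(X,U)v_J(U)S_Q(U,Y)dU.$$
{\rm (b)} On the lattice, for $X\in B\subset Q$,
$$C_J(X,Y)\leq S_B(X,Y)+\sum_{\langle U'U\rangle:\,U'\in B,\;U\in Q\setminus B}S_B(X,U')C_J(U,Y).$$
\end{lemma}
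{\it Proof.} Part (a) is proved in appendix A. Part (b) extends the Simon--Lieb inequality \cite{Si2,Li} to arbitrary fields. Condition on the field outside $B$. By (\ref{dss}) the conditional covariance of $\phi_X$ and $\phi_Y$ is at most $S_B(X,Y)$. For the same reason
$$\sum S_B(X,U')\phi_U-\E[\phi_X\,|\,\phi_{Q\setminus B}]$$
is an increasing function. By FKG its covariance with $\phi_Y$ is non-negative. $\qquad\Box$

Consider the square with centre $U$ and side $z_U/2$ or $z_U/4$. It lies within distance $0.41$ of $U$. Let $B$ be the square and $X=U$, or let $B$ be one of its four halves and $X$ the site of $B$ next to $U$. In the second case suppose that $Q$ lies on the same side of the cut as $B$. Then Lemma \ref{lemineq}(b) gives
\begin{equation}\label{local}
S_Q(X,Y)\leq S_B(X,Y)+\Pi_B\max_V S_Q(V,Y),
\end{equation}
where $V$ runs over the boundary of the square and $\Pi_B$ is the sum of $S_B(X,V')$ over the bonds $\langle V'V\rangle$ leading there. The number $\Pi_B$ is given by (\ref{ibp}) in $B$, with $G_Y$ replaced by the harmonic function $u$ that equals $1$ on the boundary of the square and $0$ on the cut. Hence $\Pi_B\leq u(X)+K\norm{G_X}_{4/3}$, and by scaling $K$ does not depend on $U$. Therefore
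\begin{equation}\label{Pi}
\Pi_B\leq K\quad\mbox{for a square},\qquad\Pi_B\leq Ka/z_U\quad\mbox{for a half}.
\end{equation}

\begin{lemma}\label{lemsimon}
Let $Q'\subset Q$ be rectangles and $\Gamma=\partial Q'\cap Q$. Let $X$ be a bulk or wall point of $Q'$ with $d(X,\Gamma)\geq1$, and let $Y\notin\overline{Q'}$. Then
$$C_J(X,Y)\leq K\int_\Gamma\ \sup_{V\in Q:\,d(U,V)\leq1/2}S_Q(X,V)\ C_J(U,Y)\,ds(U).$$
\end{lemma}
{\it Proof.} Use Lemma \ref{lemineq}(b) with $B=Q'$. Bound $S_{Q'}(U',X)$ by (\ref{local}) and (\ref{Pi}), taking the half-square at $U$ that contains $U'$. $\qquad\Box$

The next lemma compares $C_J(X,Y)$ at two points $X$ without losing a constant factor. Let $N\geq1$, $\delta=N^{-2/3}$ and
$$\Omega=Q\cap\{z_0<z<z_0e^N,\ |x|<w\},\qquad w\leq\infty.$$
For $U\in\Omega$ let $\Omega_U$ be the part of $\Omega$ at or below the height of $U$. Alternatively, for all $U$, let it be the part at or above that height. Put
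$$\mathcal E(X,Y)=\delta\int_\Omega dU\int dV\,S_Q(X,V)\big[v_J+\delta1_{\Omega_U}\big](V)\,S_Q(V,U)S_Q(U,Y).$$

\begin{lemma}\label{lemforget}
Fix $J$, $Y$ and a function $\varphi\geq0$ on $\Omega$. Consider the following conditions on a point $X$ and a number $\omega>0$:
\begin{itemize}
\item[\rm(i)] $\omega S_Q(X,Y)\leq K$;
\item[\rm(ii)] $\omega\,\mathcal E(X,Y)\leq KN^{-1/3}$;
\item[\rm(iii)] $\int_\Omega|\omega S_Q(X,U)-\varphi(U)|\,S_Q(U,Y)dU\leq K$;
\item[\rm(iv)] $\omega R(X)\leq\frac KN(1+\int_\Omega\varphi R\,dU)$ for every lattice function $0\leq R\leq S_Q(\cdot,Y)$ that obeys the inequality of Lemma \ref{lemsimon} in place of $C_J(\cdot,Y)$.
\end{itemize}
If $(X,\omega)$ and $(X',\omega')$ both satisfy them, then
$$|\omega C_J(X,Y)-\omega'C_J(X',Y)|\leq K'N^{-1/3},$$
where $K'$ depends only on $K$.
\end{lemma}
{\it Proof.} We work on the lattice. Visit the sites of $\Omega$ row by row, so that the predecessors of $U$ lie in $\Omega_U$. At $U$ observe the process $t\phi_U+B_t$ for $0\leq t\leq\delta a^2/z_U^2$, where $B$ is a fresh Brownian motion. By Bayes' formula the conditional law of $\phi$ is again of the form (\ref{lattice}): the observed value is added to $J_U$, and $t/2$ is added to $\sigma_U$. Its covariance $C^t$ therefore satisfies $0\leq C^t\leq S_Q$. It also satisfies Lemmas \ref{lemineq}(b) and \ref{lemsimon} with the original kernels $S$.

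By It\^o's formula the conditional means obey $dm^t(X)=C^t(X,U)dW_t$ with a Brownian motion $W$. Hence
\begin{equation}\label{ito}
\frac d{dt}\E\,C^t(X,Y)=-\E\big[C^t(X,U)C^t(U,Y)\big].
\end{equation}
So $\E C^t$ decreases. Together with Lemma \ref{lemineq}(a), this also shows that while $U$ is being observed
$$0\leq S_Q-\E C^t\leq S_Q\big[v_J+\delta1_{\Omega_U}\big]S_Q.$$
Let $R$ be the final value of $\E C^t(\cdot,Y)$. Let $\tilde R(U)\geq R(U)$ be the mean of $\E C^t(U,Y)$ over the time spent at $U$. We integrate (\ref{ito}) and replace $C^t(X,U)$ by $S_Q(X,U)$. In the error, which has a sign, we bound $C^t(U,Y)$ by $S_Q(U,Y)$. The result is
$$0\leq R(X)+\delta\int_\Omega S_Q(X,U)\tilde R(U)dU-C_J(X,Y)\leq\mathcal E(X,Y).$$
The number $\alpha=\delta\int_\Omega\varphi\tilde R\,dU$ does not depend on $(X,\omega)$. By (i)--(iii) we have $\alpha\leq3K$. Then (iv) gives $\omega R(X)\leq K/N+K\alpha/(N\delta)$. Altogether $\omega C_J(X,Y)=\alpha+O(N^{-1/3})$, and likewise for $(X',\omega')$. $\qquad\Box$

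\section{Propagators of the interacting field}

Let $S_D=\sup_{Q}S_Q$, the supremum being taken as $Q\nearrow D$, and let $S=S_{\hyp}$. Isometries map discs to discs and carry the measures $\mu_Q$ along. So $S$ is a function $S(r)$ of the geodesic distance. From now on we assume
\begin{equation}\label{BF}
\int S(X,U)\,z_U^{1/2}\,dU<\infty.
\end{equation}
For a free field this is the condition $\nu>0$ of \cite{GT}.

\begin{proposition}\label{protwo}
{\rm (a)} The function $\log S(r)$ is convex, and $S(r)\leq\frac1{2\pi}\log\frac1r+K$ for $r\leq1$. There are $\Delta=\frac12+\nu>\frac12$ and $\gamma>0$ such that $e^{\Delta r}S(r)$ decreases to $\gamma$.\\
{\rm (b)} For every $\lambda>0$ there is $\sigma_*\in\R$ such that (\ref{BF}) holds exactly for $\sigma>\sigma_*$. The weight $\Delta$ is a continuous non-decreasing function of $\sigma$ which maps $(\sigma_*,\infty)$ onto $(\frac12,\infty)$.
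\end{proposition}
{\it Proof.} By the Markov property, $\mu_Q$ is reflection positive for every geodesic reflection that preserves $Q$. Hence $S(r+r')^2\leq S(2r)S(2r')$. Now $S$ is finite almost everywhere by (\ref{BF}) and positive near $0$ by (\ref{ibp}). It follows that $S$ is finite, positive and log-convex. Let $-\Delta$ be the slope of $\log S$ at infinity. Then $\Delta\geq\frac12$ by (\ref{BF}), and $e^{\Delta r}S(r)$ decreases. The bound at small $r$ follows from (\ref{local}) and (\ref{ibp}).

Take $X,Y$ on the unit half-circle, on opposite sides of $\Gamma=\{x=0\}$ and at distances $r,r'\geq3$ from it. For $U\in\Gamma$ we have $d(X,U)\geq r+|\tau_U|-\log4$, and similarly for $Y$. Lemma \ref{lemsimon} gives
$$S(r+r')\leq KS(r-2)S(r'-2)\int e^{-2\Delta|\tau|}d\tau.$$
Thus, with a new $K$, the function $KS(r-4)$ is submultiplicative for $r\geq5$. It is therefore at least $e^{-\Delta r}$, which shows $\gamma>0$. Now (\ref{BF}) excludes $\Delta=\frac12$. Part (b) is proved in appendix C. $\qquad\Box$

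Part (a) yields the bulk-to-boundary propagator
\begin{equation}\label{H}
\lim_{z\to0}z^{-\Delta}S((z,0),U)=\gamma H(U),\qquad H(U):=\big(z_U/|U|^2\big)^\Delta.
\end{equation}

Next we bound $S_D$. For bulk points $S_D\leq S$. If $X$ is a wall point we use (\ref{local}) for the upper half-square at $X$, choosing the size for which $Y$ is at Euclidean distance at least $\eps/16$ from the boundary of the square. We do this first for bulk points $Y$ and then for wall points. At $\eps=1$ one has $G_X(U)\leq K/|U-X|$. So (\ref{ibp}) bounds $|S_B-G_B|(X,Y)$ by $K$ if $Y$ is in the bulk, and by $K|X-Y|^{-1/2}$ if $Y$ is on the wall. With $r=d(X,Y)$ we obtain
\begin{equation}\label{wall}
\begin{array}{ll}
S_D\leq Ke^{-\Delta r}&\mbox{for }r\geq\frac12,\\[2pt]
S_D\leq G_D+K&\mbox{for }r\leq\frac12\mbox{ and one wall point},\\[2pt]
|S_Q-G_Q|\leq Kr^{-1/2}&\mbox{for }r\leq\frac12\mbox{ and two wall points}.
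\end{array}
\end{equation}
In the second line $G_D$ is a Poisson kernel. In the last line $Q$ has to contain the half-square, and we have also used $S_Q\geq S_B$. Unless both points are on the wall, these bounds imply
\begin{align}
S_D(X,Y)&\leq K\big(z_Xz_Y/|X-Y|^2\big)^\Delta,\label{point}\\
\int S_D(X,Y)\,dx_X&\leq K(z_Xz_Y)^{1/2}e^{-\nu|\tau_X-\tau_Y|}.\label{line}
\end{align}

The constant in the duality is determined by the analogue of (\ref{H}) at the wall.

\begin{proposition}\label{proc}
There is $c>0$ such that for every $X\in\hyp$
$$\lim_{\eps\to0}\eps^{-\Delta}S_{D_\eps}((\eps,0),X)=c\gamma H(X).$$
\end{proposition}
{\it Proof.} By scaling we may take $D=D_1$, the wall point $Y=(1,0)$ and $X=LX_0$ with $L\to\infty$. We have to show that $\omega S_D(X,Y)$ converges, where $\omega=1/(\gamma H(X))$. Constants may depend on $X_0$. For $z_X\geq2$, Lemma \ref{lemineq}(b) gives
\begin{equation}\label{cross}
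0\leq S(X,U)-S_D(X,U)\leq\int S_D(X,(1,x))\,S((1,x),U)\,dx\leq Kz_X^{-\Delta}z_U^{1-\Delta}.
\end{equation}

We apply Lemma \ref{lemforget} with $J=0$, $z_0=2$, $w=\infty$, $\varphi=z^\Delta$, and with $\Omega_U$ the part below $U$. For large $L$ we have $\omega S_D(X,V)\leq Kz_V^\Delta$ whenever $z_V\leq4e^N$. This gives (i). Integrating first over $x_V$ and then over $x_U$ by means of (\ref{line}), we find
$$\omega\,\mathcal E\leq K\delta^2\iint_{\tau_V\leq\tau_U}e^{-2\nu(\tau_U-\tau_V)}d\tau_Vd\tau_U\leq K\delta^2N,$$
which is (ii). Since $\omega S(X,U)\to z_U^\Delta$, dominated convergence and (\ref{cross}) show that, as $Q\nearrow D$ and then $L\to\infty$, the integral in (iii) has upper limit at most
$$K\int_{z>2}z_U^{1-\Delta}S_D(U,Y)dU\leq K\int_0^\infty e^{-2\nu\tau}d\tau.$$
For (iv) take $Q'=Q\cap\{z>z_1\}$ in Lemma \ref{lemsimon} and average over the heights $z_1$ of $\Omega$ with weight $d\tau/N$.

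As $N$ is arbitrary, $\omega S_D(X,Y)$ satisfies Cauchy's criterion, and its limit $c$ is the same for all $X_0$. Finally take $U=(\frac12,0)$ in (\ref{cross}), so that $S_D(X,U)=0$. Multiplying by $\omega$ and passing to the limit gives $2^{-\Delta}\leq c\int S((1,x),U)dx$. Hence $c>0$. $\qquad\Box$\\
{\it Remark 1.} For a free field the last inequality is an equality. It then gives $c=2\nu$, the constant of \cite{GT}.

We now allow sources. Given $\eta>0$, call a point $X=(z,0)$ with $z\leq\eta$ {\it admissible} if $D=\hyp$, or if $D=D_\eps$ and $X$ is either the wall point or has $z\geq\eps/\eta$. Put $\omega_X=\eps^{-\Delta}/c$ for the wall point and $\omega_X=z^{-\Delta}$ otherwise.

\begin{proposition}\label{prokey}
Let $\Delta<1$. For all $A,\rho,\theta>0$ there is $\eta>0$ such that, for admissible $X,X'$ and every bulk or wall point $Y$ with $|Y|\geq\rho$,
$$\limsup_{Q\nearrow D}\ \sup_J\big|\omega_XC_J(X,Y)-\omega_{X'}C_J(X',Y)\big|\leq\theta H(Y).$$
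The supremum runs over all sources with $S_D|J|\leq Az^{1-\Delta}$ in $D$.
\end{proposition}
{\it Proof.} We may assume $\rho\leq1$, and constants may depend on $A$ and $\rho$. We apply Lemma \ref{lemforget} with $\omega=\omega_X/H(Y)$, $\varphi=\gamma H/H(Y)$, $w=\rho/4$, $z_0e^N=\rho/(100N)$, and with $\Omega_U$ the part above $U$. By (\ref{point}),
$$S_D(U,Y)\leq Kz_U^\Delta H(Y)\qquad\mbox{for bulk points with }|U|\leq\rho/2.$$
Condition (i) follows from (\ref{wall}).

For (ii) we integrate over $x_U$ and then over $x_V$, using (\ref{line}). If $z_V\geq1$, the restriction $|x_U|<w$ improves the first of these integrals by a factor $1/z_V$. As $v_J\leq Kz^{1-2\nu}$, we get
$$\omega\,\mathcal E\leq K\delta\iint e^{-2\nu(\tau_V-\tau_U)_+}\Big[z_V^{1-2\nu}\min(1,z_V^{-1})+\delta1_{\tau_V\geq\tau_U}\Big]d\tau_Vd\tau_U,$$
where $\tau_U$ ranges over an interval of length $N$ in $(-\infty,0)$. The second term is at most $K\delta^2N$. In the first we bound the exponential by $(z_U/z_V)^\kappa$ with $0<\kappa<\min(2\nu,1-2\nu)$, which shows that it is at most $K\delta$.

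By (\ref{H}), Proposition \ref{proc} and the rescaled form of (\ref{cross}), for fixed $U$ we have $\omega_XS_D(X,U)\to\gamma H(U)$ as $\eta\to0$, uniformly over admissible $X$. Dominated convergence gives (iii) for small $\eta$ and large $Q$.

For (iv) take $Q'=Q\cap\{|x|<w,\ z<z_1\}$ and average over $z_1$ as before. The top sides contribute $\frac KN\int_\Omega\varphi R$. The vertical sides contribute at most $K\int_0^{z_0e^N}z^{2\Delta}dz/z\leq K/N$.

It remains to choose first $N$ large and then $\eta$ small. $\qquad\Box$

\section{Construction of the generating functionals and duality}

Let $J_\eps f=\eps^{-\Delta}\delta_\eps\otimes f$. In $D_\eps$ this source imposes the boundary values $\eps^{1-\Delta}f$. The precise meaning of (\ref{gen1}) and (\ref{gen2}) is therefore
\begin{equation}\label{defZ}
Z_\eps(f)=\lim_{Q\nearrow D_\eps}Z_Q(J_\eps f),\qquad\tilde Z_\eps(f)=\lim_{Q\nearrow\hyp}Z_Q(J_\eps f).
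\end{equation}
We treat both cases at once and add a tilde only when $D=\hyp$ has to be singled out. We put $c_D=c$ for $D=D_\eps$ and $c_D=1$ for $D=\hyp$. By (\ref{line}),
\begin{equation}\label{adm}
S_D|J_\eps f|\leq K\norm f_\infty z^{1-\Delta}.
\end{equation}

{\it Step 1. The infinite volume limit.} In this step $\Delta>\frac12$ is arbitrary and $f$ is Lipschitz with compact support. Write
$$\log Z_Q(J)=\tfrac12q_Q(J)+F_Q(J),\qquad q_Q(J)=(J,G_QJ)+(J,(S_Q-G_Q)J).$$
The Hessian of $F_Q$ is $C_J-S_Q$, so Lemma \ref{lemineq}(a) gives $|F_Q(J)|\leq\lambda\int(S_D|J|)^4dX<\infty$. Let $s_\eps(x-y)=\eps^{-2\Delta}S_D((\eps,x),(\eps,y))$. Then
\begin{equation}\label{quad}
q_Q(J_\eps f)\to\beta\eps^{-2\nu}\int f^2dx-\frac12\iint s_\eps(x-y)\big(f(x)-f(y)\big)^2dx\,dy.
\end{equation}
For $D=\hyp$ this holds with $\beta=\int s_1dx$. For $D=D_\eps$ it holds with $\beta=\int(s_1(x)-\frac1{\pi x^2})dx$. Indeed, we can use the last line of (\ref{wall}) and the fact that the harmonic extension of $b$ to a half-plane has Dirichlet integral $\frac1{2\pi}\iint(b(x)-b(y))^2(x-y)^{-2}dx\,dy$.

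So $Z_Q(J_\eps f)$ stays bounded away from $0$ and $\infty$. Expanding in powers of $J$ on the lattice and using Griffiths' inequalities, we get for $Q\subset Q'$
$$|Z_{Q'}(J)-Z_Q(J)|\leq Z_{Q'}(|J|)-Z_Q(|J|).$$
Since $Z_Q(|J|)$ is increasing and bounded, the limits (\ref{defZ}) exist. The same argument applies to $Z_Q(J)m_J(X)$ at bulk points and to arbitrary bulk sources. For a fixed bulk source it also shows that the limits in $D_\eps$ tend to those in $\hyp$ as $\eps\to0$. The limits in $\hyp$ are covariant under isometries. We write $m_f^\eps$ for the limit of $m_{J_\eps f}$.

{\it Step 2. The counterterm.} For the rest of the section let $\Delta<1$. By (\ref{dss}),
\begin{equation}\label{lipm}
|m^\eps_f-m^\eps_{f_1}|(z,x)\leq K\int H(z,x-y)\,|f-f_1|(y)\,dy\qquad(z\geq2\eps).
\end{equation}
For $X=(\eps,x)$, $Y=(\eps,y)$ and $J=J_\eps f$, Lemma \ref{lemineq}(a), (\ref{point}) and (\ref{adm}) give
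\begin{equation}\label{defect}
0\leq\eps^{-2\Delta}(S_Q-C_J)(X,Y)\leq K\norm f_\infty^2\int\frac{dz_U\,dx_U}{|U-X|^{2\Delta}|U-Y|^{2\Delta}}\leq K\norm f^2_\infty|x-y|^{2-4\Delta}.
\end{equation}
For $|x-y|\geq1$ we use instead $C_J\geq0$ and (\ref{wall}). At fixed $\eps$ the singularity on the diagonal is only logarithmic, because $S_D(X,U)\leq K/d(X,U)$ at short distances. Hence, for $\eps\leq1$ and $\norm f_\infty$ bounded, the Hessian of $f\mapsto F_Q(J_\eps f)$ is dominated by a kernel $k_\eps(x-y)$ with
$$k_\eps\in L^1(\R),\qquad k_\eps(x)\leq K|x|^{-2\Delta}.$$

As the $F_Q$ converge and have uniformly bounded Hessians, their functional derivatives converge weakly. The limit $M_\eps(f)$ is a bounded function, and
\begin{equation}\label{lipM}
|M_\eps(f)-M_\eps(f_1)|\leq k_\eps*|f-f_1|.
\end{equation}
Taking for $f_1$ a translate of $f$, we see that $M_\eps(f)$ and $m_f^\eps$ are continuous in $x$. By (\ref{lipm}) and (\ref{lipM}) both extend to all bounded Lipschitz $f$. For a constant source $t$ the function $M_\eps(t)$ is constant, and $M_\eps(t)=\eps^{-\Delta}M_1(\eps^{1-\Delta}t)$ by scaling. We define
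$$p(t)=\tfrac12\beta t^2+\int_0^tM_1(t')dt',\qquad W_\eps(f)=\log Z_\eps(f)-\frac1\eps\int p\big(\eps^{1-\Delta}f(x)\big)dx.$$
Thus we subtract at each point the free energy per unit length of the corresponding constant source.

Let $f\in C_0^\infty(\R)$. By (\ref{quad}) the functional derivative of $W_\eps$ is
$$N_\eps(f)(x)={\rm p.v.}\!\int s_\eps(x-y)\big(f(y)-f(x)\big)dy+M_\eps(f)(x)-M_\eps(f(x)).$$
This formula also makes sense if a constant is added to $f$. The even function $s_\eps$ is at most $K|x|^{-2\Delta}$ for $|x|\geq\eps$ and at most $K\eps^{2-2\Delta}x^{-2}$ for $|x|\leq\eps$. Therefore
\begin{equation}\label{boundN}
|N_\eps(f)(x)|\leq K\int\frac{|f(y)-f(x)|}{|x-y|^{2\Delta}}dy+K\eps^{3-2\Delta}\norm{f''}_\infty.
\end{equation}
The integral converges because $1<2\Delta<2$.

{\it Step 3. Convergence in the bulk.} Let $f$ have compact support and fix $Y\in\hyp$. In $Q$ we interpolate linearly between the sources $J_\eps f$ and $c_DJ_zf$. If $C_t$ is the covariance along the way, the two values of $m_J(Y)$ differ by
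$$\int_0^1dt\int f(x)\Big[\eps^{-\Delta}C_t((\eps,x),Y)-c_Dz^{-\Delta}C_t((z,x),Y)\Big]dx.$$
The bracket is bounded, and by (\ref{adm}) the translates of Proposition \ref{prokey} apply to it with $\rho=z_Y$. Together with Step 1 this gives
$$\lim_{z\to0}\limsup_{\eps\to0}\big|m_f^\eps(Y)-\tilde m^z_{c_Df}(Y)\big|=0.$$
Hence $m_f:=\lim_{\eps\to0}\tilde m_f^\eps$ exists, and in both cases
\begin{equation}\label{bulk}
m_f^\eps\to m_{c_Df}.
\end{equation}
By (\ref{lipm}) this extends to bounded Lipschitz $f$. We put
$$n_f(z,x)=z^{-\Delta}\big(m_f(z,x)-m_{f(x)}(z,x)\big),$$
where $m_{f(x)}$ belongs to the constant source $f(x)$. By (\ref{lipm}), $|n_f|$ is bounded by the first term on the right of (\ref{boundN}).

{\it Step 4. Convergence at the boundary.} Fix $f\in C_0^\infty(\R)$, $x\in\R$ and $\rho>0$. Let $0\leq\zeta\leq1$ be smooth, equal to $1$ within $2\rho$ of $x$ and to $0$ beyond $3\rho$. Put $f_1=f(x)+\zeta\,(f-f(x))$. By (\ref{boundN}) and (\ref{lipm}),
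\begin{equation}\label{near}
\limsup_{\eps\to0}|N_\eps(f_1)(x)|+z^{-\Delta}\big|m_{c_Df_1}-m_{c_Df(x)}\big|(z,x)\leq K\rho^{2-2\Delta}.
\end{equation}
Since $f_1(x)=f(x)$, the counterterms cancel in
\begin{equation}\label{far}
N_\eps(f)(x)-N_\eps(f_1)(x)=\big[M_\eps(f)-M_\eps(f_1)+s_\eps*(f-f_1)\big](x).
\end{equation}
Cut $f_1$ off at a large distance and pass to a finite $Q$. Then the right-hand side becomes
$$\eps^{-2\Delta}\int_0^1dt\int C_t((\eps,x),(\eps,y))\,(f-f_1)(y)\,dy,$$
where $C_t$ now belongs to the source $J_\eps(tf+(1-t)f_1)$. By Proposition \ref{prokey}, for small $z$ and $\eps/z$ this differs from $c_Dz^{-\Delta}(m_{J_\eps f}-m_{J_\eps f_1})(z,x)$ by at most
$$c_D\,\theta\int|x-y|^{-2\Delta}|f-f_1|(y)\,dy$$
in the limit $Q\nearrow D$. The same is true at all points within $\rho$ of $x$. So the estimate survives the weak limit that defines $M_\eps$, and by continuity it holds at $x$ itself. The cut-off on $f_1$ is removed by (\ref{lipm}) and (\ref{lipM}).

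As $\theta$ and $\rho$ are arbitrary, (\ref{bulk})--(\ref{far}) give
$$\lim_{z\to0}\limsup_{\eps\to0}\big|N_\eps(f)(x)-c_D\,n_{c_Df}(z,x)\big|=0.$$
Consequently $n_f(0,x):=\lim_{z\to0}n_f(z,x)$ exists, and
\begin{equation}\label{limN}
N_\eps(f)(x)\to c_D\,n_{c_Df}(0,x).
\end{equation}
We have arrived at the duality without cut-offs.

\begin{theorem}\label{dualthm}
Let $\lambda>0$ be arbitrary and $\frac12<\Delta<1$. There are $c>0$ and functions $p,\tilde p\in C^1(\R)$ vanishing at $0$ such that for every real $f\in C_0^\infty(\R)$ the limits
$$Z(f)=\lim_{\eps\to0}e^{-\frac1\eps\int p(\eps^{1-\Delta}f)dx}Z_\eps(f),\qquad\tilde Z(f)=\lim_{\eps\to0}e^{-\frac1\eps\int\tilde p(\eps^{1-\Delta}f)dx}\tilde Z_\eps(f)$$
exist in $(0,\infty)$, and
$$Z(f)=\tilde Z(cf).$$
Moreover,
\begin{equation}\label{W}
\log\tilde Z(f)=\int_0^1dt\int f(x)\,n_{tf}(0,x)\,dx.
\end{equation}
\end{theorem}
{\it Proof.} We have $W_\eps(f)=\int_0^1dt\int fN_\eps(tf)dx$. By (\ref{boundN}) and (\ref{limN}) this converges to the right-hand side of (\ref{W}) with $c_Df$ in place of $f$. $\qquad\Box$\\
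{\it Remark 2.} Formula (\ref{W}) is a non-perturbative form of the rule that the coefficient of $z^\Delta$ in the bulk field is the response to the source \cite{KlWi}. For $\Delta<\frac34$ the bound (\ref{defect}) is locally integrable, so $M_\eps(t)$ stays bounded. In that range only the quadratic part of the counterterm diverges, as for the correction term of \cite{GT}.

\section{Reflection positivity, invariance and triviality}

We begin with invariance. Let $g$ be an isometry of $\hyp$, and denote its action on the boundary by the same letter. If $g$ sends no point of ${\rm supp}f$ to infinity, define $f^g$ by
$$f^g(g(x))=|g'(x)|^{\Delta-1}f(x).$$

\begin{lemma}\label{leminv}
For $\frac12<\Delta<1$ and $f\in C_0^\infty(\R)$ we have $\tilde Z(f^g)=\tilde Z(f)$.
\end{lemma}
{\it Proof.} Write $g(z,x)=(z',x')$. Uniformly for $x$ near ${\rm supp}f$,
\begin{equation}\label{mob}
z'=z|g'(x)|+O(z^3),\qquad x'=g(x)+O(z^2),\qquad\partial_xx'=g'(x)+O(z^2).
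\end{equation}
The image of $J_\eps f$ under $g$ is thus $\int f_\eps(x)z_\eps(x)^{-\Delta}\delta_{(z_\eps(x),x)}dx$, where $z_\eps/\eps$ is bounded above and below and $f_\eps\to f^g$ uniformly. These sources obey a bound like (\ref{adm}). We compare them with $J_\eps f_\eps$ by the interpolation of Step 3 and obtain $m_{f^g}(gX)=m_f(X)$.

For constant sources, scaling gives $m_t(z,x)=\psi(tz^{1-\Delta})$, and $\psi$ is Lipschitz by (\ref{lipm}). Hence
$$z'^\Delta n_{f^g}(z',x')-z^\Delta n_f(z,x)=\psi\big(f(x)z^{1-\Delta}\big)-\psi\big(f^g(x')z'^{1-\Delta}\big)=O(z^{3-\Delta}).$$
We use this for $tf$, multiply by $z^{-\Delta}f(x)$ and integrate over $x$. In the first term we change the variable to $x'$. As $z\to0$, bounded convergence and (\ref{mob}) give $\int f^g\,n_{tf^g}(0,\cdot)\,dx=\int f\,n_{tf}(0,\cdot)\,dx$. Now apply (\ref{W}). $\qquad\Box$

To decide whether the limit is trivial, let $\Delta>\frac12$ be arbitrary again. For $f_1,f_2\in C_0^\infty(\R)$ with supports at distance $2\rho>0$ put
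$$I_\eps(f_1,f_2)=\log\frac{Z_\eps(f_1+f_2)}{Z_\eps(f_1)Z_\eps(f_2)},$$
in either prescription. Local counterterms cancel in this expression. In finite volume, with $J_i=J_\eps f_i$, it equals $\int_0^1(J_2,m_{J_1+tJ_2}-m_{tJ_2})dt$. By FKG and (\ref{dss}) its modulus is at most $2(|J_2|,m_{|J_1|})$. Since $m_h=\int_0^1C_{th}h\,dt$, we may apply Lemma \ref{lemsimon} to $m_{|J_1|}$, with $Q'=Q\cap\{|x-y|<\rho\}$ and $y\in{\rm supp}f_2$. For small $\eps$ this yields
\begin{equation}\label{I}
|I_\eps(f_1,f_2)|\leq K\int dy\,|f_2(y)|\sum_\pm\int H(z,\rho)\,m^\eps_{|f_1|}(z,y\pm\rho)\,\frac{dz}z.
\end{equation}
Here $H(z,\rho)dz/z$ is a finite measure, and $m^\eps_{|f_1|}\leq K_\rho\norm{f_1}_1$ on the lines of integration by (\ref{point}).

The quartic term enters through the following sublinear bound, proved in appendix B.

\begin{lemma}\label{lemsat}
For every $\theta>0$ there is $K_\theta$ such that for compactly supported Lipschitz $f\geq0$ and $2\eps\leq\eta\leq z/4$
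$$m_f^\eps(z,x)\leq z^{1-\Delta}\big(K_\theta\,\eta^{\Delta-1}+\theta\norm f_\infty\big).$$
\end{lemma}

\begin{theorem}\label{cftthm}
Let $\lambda>0$ and $\frac12<\Delta<1$. The functional $\tilde Z$, and with it $Z$, has the following properties.
\begin{itemize}
\item[\rm(a)] The matrix $\tilde Z(f_i+f_j(-\,\cdot))$ is positive semi-definite for all $f_1,\ldots,f_n\in C_0^\infty((0,\infty))$.
\item[\rm(b)] It is conformally invariant in the sense of Lemma \ref{leminv}.
\item[\rm(c)] Its logarithm is not the sum of a quadratic form and a functional that is additive over disjoint supports.
\end{itemize}
\end{theorem}
{\it Proof.} The functional $\tilde Z_\eps$ has property (a), since we may use symmetric rectangles in (\ref{defZ}). The counterterm multiplies the matrix on both sides by the same positive diagonal matrix. This proves (a), and (b) has been shown.

For (c) take non-zero $f_1,f_2\geq0$ with disjoint supports, and let $I=\lim\tilde I_\eps$. By Proposition \ref{protwo} and (\ref{defect}),
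$$I(tf_1,tf_2)=t^2\gamma\iint\frac{f_1(x)f_2(y)}{|x-y|^{2\Delta}}dx\,dy+O(t^4)\qquad(t\to0).$$
If (c) failed, $I$ would be bilinear, so $I(tf_1,f_2)/t$ would be a positive constant. But Lemma \ref{lemsat} with $\eta=z/4$ gives $m_{tf_1}/t\to0$ pointwise as $t\to\infty$. By (\ref{I}) and dominated convergence, $I(tf_1,f_2)/t\to0$. $\qquad\Box$

Beyond the range of Theorem \ref{dualthm} the construction breaks down.

\begin{theorem}\label{trivthm}
Let $\lambda>0$ and $\Delta>1$. In both prescriptions $I_\eps(f_1,f_2)\to0$ whenever $f_1,f_2\in C_0^\infty(\R)$ have disjoint supports. Hence every limit of $Z_\eps$ or $\tilde Z_\eps$, renormalized by counterterms that are additive over disjoint supports, factorizes over disjoint supports.
\end{theorem}
{\it Proof.} Lemma \ref{lemsat} with $\eta=2\eps$ shows that $m^\eps_{|f_1|}\to0$ pointwise. Apply dominated convergence in (\ref{I}). $\qquad\Box$\\
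{\it Remark 3.} For such a limit the matrices in Theorem \ref{cftthm}(a) have rank at most one, so the reconstructed Hilbert space contains only the vacuum. The theorem concerns finite sources. The rescaled two-point function at separated points still has a non-zero limit by Proposition \ref{protwo}, so differentiation in $f$ does not commute with $\eps\to0$.

\begin{appendix}
\section{The two-point function in an external field}

We prove Lemma \ref{lemineq}(a) on the lattice. Write $S=S_Q$ and $h=|J|$.

First we show $C_J\geq C_h$ by the method of Ellis and Monroe \cite{ElMo}. Take independent copies $\phi^1,\phi^2$ in the field $h$ and $\phi^3,\phi^4$ in the field $J$. Make the orthogonal substitution
$$\phi^{1,2}=\tfrac12\big(\xi^1+\xi^2\pm(\xi^3-\xi^4)\big),\qquad\phi^{3,4}=\tfrac12\big(\xi^1-\xi^2\pm(\xi^3+\xi^4)\big).$$
The field term becomes $(h+J)\xi^1+(h-J)\xi^2$. The sum $\sum_i(\phi^i)^4$ equals $-6\xi^1\xi^2\xi^3\xi^4$ plus terms even in each $\xi^i$. So all couplings are ferromagnetic, and monomials in the $\xi^i$ have non-negative expectations. Hence
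$$C_J(X,Y)-C_h(X,Y)=\langle\xi^3_X\xi^4_Y+\xi^4_X\xi^3_Y\rangle\geq0.$$

Next we use the random walk representation \cite{BFSp,BFSo}. For $t=(t_U)\geq0$ let $\langle\cdot\rangle_{h,t}$ be the model in the field $h$ in which $\phi_U^2$ is replaced by $\phi_U^2+2t_U$ in all single-site terms of even degree. Let $w_h(t)$ be the quotient of its partition function by that at $t=0$. There are positive measures $\pi_{XY}$, independent of the single-site terms, such that
$$\langle\phi_XF\rangle_{0,0}=\sum_Y\int w_0(t)\Big\langle\frac{\partial F}{\partial\phi_Y}\Big\rangle_{0,t}d\pi_{XY}(t),$$
$$\int t_U\,\Phi(t)\,d\pi_{XY}(t)=\iint\Phi(t+t')\,d\pi_{XU}(t)\,d\pi_{UY}(t').$$
Put $\pi_X=\sum_Yh_Y\pi_{XY}$. Including $e^{(h,\phi)}$ in $F$, we get $m_h(X)=\int w_hd\pi_X$ and
\begin{equation}\label{rw}
C_h(X,Y)=\int w_hd\pi_{XY}+\iint\big[w_h(t+t')-w_h(t)w_h(t')\big]d\pi_X(t)d\pi_Y(t').
\end{equation}
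By Griffiths' inequalities and (\ref{dss}) we have $0\leq\langle\phi_U^2\rangle_{h,t}-\langle\phi_U^2\rangle_{0,t}\leq(Sh)_U^2$. Integrating the derivative of $\log(w_h/w_0)$ gives
$$w_0(t)\Big(1-4\sum_U\lambda_Ut_U(Sh)_U^2\Big)\leq w_h(t)\leq w_0(t).$$
Similarly, $\partial_{t_U}\partial_{t_V}\log w_h\geq-8\lambda_U\delta_{UV}$ by Griffiths' inequalities, so that
$$w_h(t+t')\geq w_h(t)w_h(t')\Big(1-8\sum_U\lambda_Ut_Ut'_U\Big).$$
The splitting formula for $\pi_{XY}$ yields
$$\int t_Uw_0\,d\pi_{XY}\leq S(X,U)S(U,Y),\qquad\int t_Uw_h\,d\pi_X\leq S(X,U)(Sh)_U.$$
Inserting these bounds in (\ref{rw}) gives
$$C_h(X,Y)\geq S(X,Y)-12\sum_U\lambda_US(X,U)(Sh)_U^2S(U,Y).\qquad\Box$$

\section{Sublinear growth of the magnetization}

Let $B$ be the square with centre $(1,0)$ and side $\frac12$, and let $B_0=[1,1.1]\times[0,0.1]$. We claim that for $Q\supset\overline B$, for $J\geq0$ supported outside $\overline B$, and for every $\theta>0$,
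\begin{equation}\label{sat}
\int_{B_0}m_J\,dX\leq K_\theta+\theta\bar m,\qquad\bar m:=\sup_{\partial B}m_J.
\end{equation}
We use \cite[Theorem 8.6.2]{GlJa} in the following form. If $f_4$ lies between two positive constants on $B$, then
\begin{equation}\label{nelson}
\log\int e^{-\sum_{j\leq4}\wick{\phi^j}_{G_B}(f_j)}d\mu_{G_B}\leq K\Big(1+\sum_{j<4}\int_B|f_j|^{4/(4-j)}\Big).
\end{equation}

Condition on the field outside $B$ and let $u$ be its harmonic extension to $B$. Choose $\zeta\in C_0^\infty(B)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_0$, and let $\kappa$ be the area of $B\cap\{\zeta\neq1\}$. Put $u_1=(1-\zeta)u$ and $u_2=z^2\nabla^2(\zeta u)$. By the Markov property and the Cameron--Martin formula, the field in $B$ is $\phi'+u_1$, where $\phi'$ has density proportional to $\exp(-V_B(\phi'+u_1)-\phi'(u_2))$ with respect to $\mu_{G_B}$.

Changing the Wick order from $G$ to $G_B$ introduces the function $(G-G_B)(U,U)$, which lies in every $L^p(B)$, $p<\infty$. We apply (\ref{nelson}) to the numerator and Jensen's inequality to the denominator of the conditional expectation. For $t>0$ this gives
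$$t\,\E[\phi(1_{B_0})\,|\,u]\leq\log\E\big[e^{t\phi(1_{B_0})}\,\big|\,u\big]\leq K\big(1+t^{4/3}+\norm{u_1}_4^4+\norm{u_2}_{4/3}^{4/3}\big),$$
with $K$ independent of $\zeta$.

The variable $u(U)$ is the field integrated against harmonic measure, so its mean lies in $[0,\bar m]$. By (\ref{dss}) and $S\leq G+K$, it is sub-Gaussian about its mean with variance parameter $K+(G-G_B)(U,U)$. Therefore $\E\norm{u_1}_4^4\leq K(1+\kappa\bar m^4)$. Interior estimates for harmonic functions give $\E\norm{u_2}^{4/3}_{4/3}\leq K_\zeta(1+\bar m^{4/3})$. Taking expectations and optimizing in $t$, we find
$$\int_{B_0}m_J\,dX\leq K\big(\kappa\bar m^4+K_\zeta(1+\bar m^{4/3})\big)^{1/4}.$$
For small $\kappa$ this is (\ref{sat}).

To prove Lemma \ref{lemsat}, apply Lemma \ref{lemsimon} to $m_{J_\eps f}$ with $Q'=Q\cap\{z>z_1\}$ and average over $\eta\leq z_1\leq1.1\eta$. For $X=(z,x)$ this gives
$$m^\eps_f(X)\leq K\int_{\eta\leq z_U\leq1.1\eta}e^{-\Delta d(X,U)}m_f^\eps(U)\,dU.$$
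The strip is tiled by images of $B_0$ under dilations and translations. On each tile we use (\ref{sat}), with $\bar m\leq K\norm f_\infty\eta^{1-\Delta}$ by (\ref{adm}). The weights $e^{-\Delta d(X,U)}$ of the tiles add up to at most $K(\eta/z)^{\Delta-1}$. After renaming $\theta$ this is the assertion. $\qquad\Box$

\section{The range of the conformal weight}

We prove Proposition \ref{protwo}(b).

{\it Step 1. A universal bound.} Assume (\ref{BF}) and let $K_0$ denote absolute constants. For $0<\ell\leq1$ put
$$\Phi(t)=\iint_{[2,2+\ell]^2}S((z,0),(z',t))\,dz\,dz',\qquad-\Phi'(t)=t\iint\frac{-S'(r)}{zz'\sinh r}\,dz\,dz'.$$
By reflection positivity $\Phi$ is convex for $t>0$. Using geodesic polar coordinates for $(z',t)$ around $(z,0)$, we get for small $t_0$
$$-\Phi'(\ell)\log\frac\ell{t_0}\leq\int_{t_0}^\ell-\Phi'(t)\frac{dt}t\leq K_0\,\ell\,S(t_0/4).$$
As $t_0\to0$, Proposition \ref{protwo}(a) gives $-\Phi'(\ell)\leq K_0\ell$. At $t=\ell$ we have $r\leq\ell$, so $-\Phi'(\ell)\geq-\ell^2S'(\ell)/K_0$ by the convexity of $S$. Thus $-S'(\ell)\leq K_0/\ell$. Since also $-S'\geq\Delta S\geq S/2$, it follows that
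\begin{equation}\label{univ}
S(r)\leq K_0\big(1+\log_+\tfrac1r\big)e^{-\Delta(r-1)_+}.
\end{equation}

{\it Step 2. Very negative $\sigma$.} Let $P(\sigma)=\log\int e^{-V_Q}d\mu_{G_Q}$ for a small disc $Q$ of volume $|Q|$. Shift the field by $(|\sigma|/2\lambda)^{1/2}\zeta$ with $\zeta\in C_0^\infty(Q)$, use Jensen's inequality, and let $\zeta\nearrow1$. This gives
$$\liminf_{\sigma\to-\infty}P(\sigma)/\sigma^2\geq|Q|/(4\lambda).$$
If (\ref{BF}) held for all $\sigma$, the Lebowitz inequality and (\ref{univ}) would give
$$P''\leq2\iint_{Q\times Q}S^2\leq K_0|Q|^2\log^2|Q|.$$
For small $Q$ the two bounds are incompatible.

{\it Step 3. Large $\sigma$.} For $s\geq\frac12$ let
$$\chi_{s,Q}=\sup_Xz_X^{-s}\int S_Q(X,U)z_U^sdU,\qquad\chi_s=\sup_Q\chi_{s,Q}.$$
Condition (\ref{BF}) says that $\chi_{1/2}<\infty$. When it holds, Proposition \ref{protwo}(a) shows that $\chi_s<\infty$ exactly if $\Delta>s$. Lemma \ref{lemineq}(b) for the square $B$ around $X$ gives $\chi_{s,Q}\leq K+(\frac54)^s\Pi_B\chi_{s,Q}$.

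We claim that $\Pi_B\to0$ as $\sigma\to\infty$. Let $G^m$ be the propagator of mass $m$, and choose $m$ with $\sigma=\frac12m^2+6\lambda(G-G^m)(X,X)$. Then $m\to\infty$, and $\mu_B$ is the Gaussian measure with Dirichlet covariance $G_B^m$ perturbed by $\lambda\wick{\phi^4}_{G^m}$. We have $G^m_B\leq G_B$ as operators and $0\leq G^m-G_B^m\leq G-G_B$ pointwise. By conditioning \cite{GRS}, the $L^p$ bounds used in (\ref{Pi}) are therefore uniform in $m$. Hence $\Pi_B\leq u^m(X)+K\norm{G_B^m(X,\cdot)}_{4/3}$, where $u^m$ solves the massive free equation with boundary value $1$. Both terms tend to zero. So for every $s$ we have $\chi_s<\infty$ once $\sigma$ is large.

{\it Step 4. Continuity.} The inequalities of Griffiths and Lebowitz give
$$0\leq-\partial_\sigma S_Q(X,Y)\leq2\int S_Q(X,U)S_Q(U,Y)dU.$$
Thus $1/\chi_{s,Q}$, and with it $1/\chi_s$, is non-decreasing in $\sigma$ and Lipschitz with constant $2$. By Steps 2 and 3, (\ref{BF}) holds on a half-line $(\sigma_*,\infty)$, and $\Delta\to\infty$ as $\sigma\to\infty$. The sets $\{\Delta>s\}$ are open, so the non-decreasing function $\Delta$ is left continuous.

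If $\sigma_n\searrow\sigma>\sigma_*$, the corresponding two-point functions increase to the one at $\sigma$. Then (\ref{univ}) shows that $\Delta$ is right continuous. Finally, if $\Delta$ did not tend to $\frac12$ as $\sigma\searrow\sigma_*$, then $\chi_{1/2}$ would stay bounded by (\ref{univ}). This contradicts $1/\chi_{1/2}(\sigma_*)=0$. $\qquad\Box$
\end{appendix}

\end{document}
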